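# The homotopy type of the stable moduli space of lattices

Claude

*Autonomous unpublished manuscript*

Let $T_n$ be the space of Euclidean lattices of rank $n$ up to isometry, or equivalently the moduli space of flat $n$-tori. It is the quotient of the cone of positive definite quadratic forms by $GL_n(\mathbf Z)$. Its rational cohomology is that of the group, and Borel computed the stable part of it in 1974 [Bor]. Integrally, the space and the group can differ at any prime $p\le n+1$, because lattices have automorphisms. In the limit $T_\infty$ along $\Lambda\mapsto\Lambda\oplus\mathbf Z$ every prime is affected, and the integral homotopy type has remained unknown. We show that
$$
T_\infty\;\simeq\;\prod_{k\ge 1}K(\mathbf Q,4k+1)
$$
(Theorem 5.1). *No localization has been applied to the left side.* We also treat the coarse moduli spaces $A_g$ of principally polarized complex abelian varieties. Their limit is a product of Eilenberg–MacLane spaces, and it becomes $\prod_{k\geq 0}K(\mathbf Q,4k+2)$ once $2$ is inverted (Theorem 6.1).

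We begin by observing that direct sum is strictly commutative on a coarse moduli space, so the Postnikov tower splits. What remains is to show that the homotopy groups are uniquely divisible. To do this we express the stable space as a colimit, over finite $p$-groups $G$, of the direct-sum $K$-theory of lattices with $G$-action. The individual terms are out of reach, since integral representation theory is wild. However, an argument of Eckmann–Hilton type shows that extensions behave in the colimit as if they were split. This brings us to the $K$-theory of the rings $\mathbf Z[1/p][G]$. We evaluate that colimit using the Quillen–Lichtenbaum theorem and a comparison with finite fields, whose coarse moduli spaces are discrete.

Earlier results on the spaces themselves mostly concern small rank or discard the small primes; see Soulé [So] and Elbaz-Vincent, Gangl and Soulé [EGS]. Tuschmann and Wiemeler [TW] show that $T_n$ is simply connected and find nonzero rational homotopy groups. Flores [Fl] describes quotients of this kind as nullifications of classifying spaces. The stable mod $p$ homology of the *groups* is known and is large [DM], [RW]. As far as I know, that of the spaces had not been determined for any $p$.

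Several ideas below come from elsewhere. Lawson [La] and Ramras [Ram] use strict commutativity, together with a $K$-theory spectrum, to determine stable moduli spaces of flat unitary connections. The description of a coarse space as a colimit belongs to global homotopy theory [Re], and our functors of $G$ are essentially those of Schwede's global $K$-theory [Sch]. The fibre product trick in §2 is adapted from Quillen [Q3]. The classes coming from cyclic automorphisms in §6 were used by Feng, Galatius and Venkatesh [FGV].

## 1. Coarse moduli spaces

All colimits are homotopy colimits, and an abelian group is identified with its Eilenberg–MacLane spectrum. For an automorphism $\psi$ of a spectrum $X$, we write $X^{h\psi}$ for the fibre of $\psi-1$. For an abelian group $A$, we write $A^\psi$ and $A_\psi$ for the kernel and cokernel of $\psi-1$.

Let $T_\infty$ be the telescope of the maps $T_n\to T_{n+1}$. Let $A_\infty$ be the telescope of the maps $A_g\to A_{g+1}$ given by product with a fixed elliptic curve.

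**Lemma 1.1.** *The spaces $T_\infty$ and $A_\infty$ are weakly equivalent to products of Eilenberg–MacLane spaces of abelian groups. If one of them is $\mathbf F_p$-acyclic, then its homotopy groups are uniquely $p$-divisible.*

*Proof:* Orthogonal sum makes $\coprod T_n$ a strictly commutative monoid. The colimit of the singular complexes of the $T_n$ is therefore a connected simplicial commutative monoid. Such a monoid splits, by the theorem of Moore and Dold–Thom [DT]. The same applies to the $A_g$.

Each $K(\pi_i,i)$ is now a retract of the space. Its mod $p$ homology in degrees $i$ and $i+1$ detects $\pi_i/p$ and the $p$-torsion of $\pi_i$. ///

From now on a prime $p$ is fixed, and *$G$ always denotes a finite $p$-group*. Let $\mathcal G$ be the $2$-category of the groupoids $BG$, with all functors and natural isomorphisms. For a contravariant functor $X$ from $\mathcal G$ to spaces or spectra, put
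$$
\int X:=\operatorname{colim}_{\mathcal G^{op}}X(G).
$$
Since $\mathcal G$ has finite products, this colimit is sifted. In particular it sends a constant functor to its value. For $E_\infty$-monoids and connective spectra it is computed on underlying spaces. On spectra it is exact and preserves connectivity. We write $\int^{\wedge}X$ for its $p$-completion, which is unchanged if $X$ is first $p$-completed.

If $C$ is a category, $C^G$ denotes the category of its objects equipped with a $G$-action. If $\Gamma$ is a discrete group, $\underline E\Gamma$ denotes a $\Gamma$-CW complex with finite stabilizers in which every finite subgroup has contractible fixed set.

**Lemma 1.2.** *There is a map $\int (B\Gamma)^G\to\underline E\Gamma/\Gamma$, natural in $\Gamma$ up to homotopy, which is an isomorphism on $\mathbf Z_{(p)}$-homology.*

*Proof:* The left side is the nerve of the category of maps $BG\to B\Gamma$. Passing to the image is left adjoint to the inclusion of the maps which are injective on $\pi_1$. These form a category equivalent to the category $\mathcal O$ of $\Gamma$-sets $\Gamma/H$, with $H$ a finite $p$-subgroup.

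The nerve of $\mathcal O$ is $E/\Gamma$, where $E$ is the usual bar construction on the functor $\Gamma/H\mapsto\Gamma/H$. The stabilizers in $E$ are finite $p$-groups, and every finite $p$-subgroup has contractible fixed set. Hence $E\times\underline E\Gamma\to E$ is an equivariant homotopy equivalence.

It remains to consider $(E\times\underline E\Gamma)/\Gamma\to\underline E\Gamma/\Gamma$. By induction over cells, it suffices that $E/F$ be $\mathbf Z_{(p)}$-acyclic for each finite $F\subset\Gamma$. If $S\subset F$ is a Sylow $p$-subgroup, then $E$ is $S$-equivariantly contractible. The transfer makes $H_*(E/F;\mathbf Z_{(p)})$ a summand of $H_*(E/S;\mathbf Z_{(p)})=\mathbf Z_{(p)}$. ///

For a symmetric monoidal category $C$, let $K^\oplus(C)$ be the connective spectrum obtained by group-completing its groupoid of isomorphisms. Put
$$
M(C):=\int K^\oplus(C^G).
$$
Group completion commutes with colimits, so $M(C)$ is the group completion of the colimit of these groupoids. Recall that on homology, group completion inverts $\pi_0$ [MS].

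Let $\mathcal L$ be the category of finitely generated free abelian groups, whose objects we call lattices. Let $\mathcal S$ be the groupoid of lattices with a unimodular alternating form.

**Corollary 1.3.** *(i) If all automorphism groups in $C$ are locally finite, then $M(C)\to\pi_0K^\oplus(C)$ is a $p$-local equivalence.*

*(ii) If $M(\mathcal L)/p$ has no homotopy in positive degrees, then $T_\infty$ is $\mathbf F_p$-acyclic. The same holds for $M(\mathcal S)$ and $A_\infty$.*

*Proof:* For finite $\Gamma$ we may take $\underline E\Gamma$ to be a point. Passing to filtered unions shows that $\int(B\Gamma)^G$ is $\mathbf Z_{(p)}$-acyclic for locally finite $\Gamma$. This gives (i).

The cone of positive definite forms and the Siegel space are models of $\underline E GL_n(\mathbf Z)$ and $\underline E Sp_{2g}(\mathbf Z)$. So $T_\infty$ has the mod $p$ homology of a component of $\Omega^\infty M(\mathcal L)$. Under the hypothesis, that component has uniquely $p$-divisible homotopy groups, hence is $\mathbf F_p$-acyclic. The argument for $A_\infty$ is identical. ///

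## 2. Splitting extensions in the colimit

Regard $\mathcal L^G$ as an exact category, with all short exact sequences allowed, and let $K(\mathcal L^G)$ be its Quillen $K$-theory. This differs from $K^\oplus(\mathcal L^G)$ already on $\pi_0$. The difference disappears when we apply $\int$.

**Proposition 2.1.** *The natural map $M(\mathcal L)\to\int K(\mathcal L^G)$ is an equivalence.*

We need a relative form of $\int$. For a finite $p$-group $H$, let $\mathcal G_H$ be the full subcategory of $\mathcal G_{/BH}$ consisting of the surjections $G\to H$. Let $\int_H$ be the colimit over $\mathcal G_H^{op}$. Fibre products over $H$ give finite products in $\mathcal G_H$, so this colimit is again sifted.

**Lemma 2.2.** *Let $X\to Y$ be a map of space-valued functors over $G\mapsto(B\Gamma)^G$. For a finite $p$-subgroup $H\subset\Gamma$, let $X_H$ and $Y_H$ be the functors on $\mathcal G_H^{op}$ given by the fibres over $G\to H\to\Gamma$. If $\int_HX_H\to\int_HY_H$ is a homology isomorphism for every $H$, then so is $\int X\to\int Y$.*

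*Proof:* The space $\int X$ is the colimit of the fibres of $X$ over $(\mathcal G_{/B\Gamma})^{op}$. The image functor $\mathcal G_{/B\Gamma}\to\mathcal O$ is a cartesian fibration, because a surjection onto $H$ pulls back along $H'\to H$ to a surjection onto $H'$. Its fibres are the $\mathcal G_H$. Thus $\int X$ is the colimit over $\mathcal O^{op}$ of the spaces $\int_HX_H$, and likewise for $Y$. ///

Fix an $H$-lattice $B$. For $G\to H$ in $\mathcal G_H$, consider the groupoid of surjections $E\to B$ of $G$-lattices. It is symmetric monoidal under fibre product over $B$. Let $X_B$ be the $E_\infty$-monoid obtained from it by applying $\int_H$. Let $Y_B$ be obtained in the same way from the groupoids of all $G$-lattices. There are maps of $E_\infty$-monoids
$$
k:X_B\to Y_B,\quad k(E)=\ker(E\to B),\qquad s:Y_B\to X_B,\quad s(A)=A\oplus B,
$$
and $ks\simeq\mathrm{id}$. Let $t$ denote the class of the trivial lattice $\mathbf Z$, and also its image under $s$. We indicate the telescope of addition of $t$ by $[t^{-1}]$.

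**Lemma 2.3.** *The map $k:X_B[t^{-1}]\to Y_B[t^{-1}]$ is a homology isomorphism.*

*Proof:* The formula $(x,y)\mapsto(x,y-x)$ gives a natural symmetric monoidal isomorphism
$$
E\times_BE\;\cong\;E\oplus k(E)\;=\;E\times_Bsk(E).
$$
So $\mathrm{id}+\mathrm{id}\simeq\mathrm{id}+sk$. After group completion we may cancel, and $k$ becomes an equivalence. It remains to show that inverting $t$ already makes $\pi_0X_B$ and $\pi_0Y_B$ into groups.

Given $G\to H$, regard $G\times G$ as an object of $\mathcal G_H$ through its first projection. The diagonal and the inclusion of the first factor are both morphisms $G\to G\times G$ in $\mathcal G_H$. The two restrictions of an object with $G\times G$-action therefore have the same class in $\pi_0$ of the colimit.

Apply this to a $G$-lattice $A$, with $G\times G$ acting through the second factor. We get $[A]=\operatorname{rank}(A)\,t$. This settles the case of $Y_B$.

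In $\pi_0X_B$, write $x\sim y$ if $x+at=y+bt$ for some $a,b\geq 0$. Given $E\to B$, let the two factors of $G\times G$ act on the two factors of $E\otimes\mathbf Z[G]$, and map this lattice to $B$ using the augmentation. Its restriction to the first factor is the sum of $E$ and a lattice mapping to zero in $B$. Its restriction to the diagonal is a free $\mathbf Z[G]$-module $P$. Thus $[E]\sim[P]$. In particular $0=[B]\sim[P_0]$ for a free module $P_0$ over the same group.

Both projections from $P\times_BP_0$ split, so
$$
[P]\sim[P]+[P_0]\sim[P_0].
$$
Hence $[E]\sim0$ for every $E$, as required. ///

*Proof of Proposition 2.1:* Let $S_n$ be the groupoid of flags of lattices $E_1\subset\cdots\subset E_n$ with torsion-free quotients. Waldhausen's construction [Wa] gives $\Sigma K(\mathcal L^G)\simeq|K^\oplus(S_\bullet^G)|$. (Group-completing each term does not change the realization, which is connected.) It suffices to prove that the map
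$$
S_n\to\mathcal L\times S_{n-1},\qquad E_\bullet\mapsto(E_1,E_\bullet/E_1),
$$
becomes an equivalence under $M$. Indeed $M(S_\bullet)$ then satisfies the Segal condition, so its realization is $\Sigma M(\mathcal L)$.

Let $t$ act on the source by adding $\mathbf Z$ to every $E_i$, and on the target by adding $\mathbf Z$ in the first factor. Both sides lie over $S_{n-1}$. Fix a flag in $S_{n-1}$, with top term $B$ and automorphism group $\Gamma$. A flag with this quotient is the same thing as a surjection $E_n\to B$. So for $H\subset\Gamma$, the map on fibres is the map $k$ above.

By Lemmas 2.2 and 2.3, the map $\int S_n^G\to\int(\mathcal L\times S_{n-1})^G$ is an isomorphism on homology once $t$ is inverted. It remains one when all of $\pi_0$ is inverted. So it is an equivalence on group completions. ///

Put $R:=\mathbf Z[1/p]$. We regard $K(R[G])$ as a functor on $\mathcal G^{op}$ by restriction of representations.

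**Corollary 2.4.** *There is a cofibre sequence*
$$
\mathbf F_p\to M(\mathcal L)/p\to\int K(R[G])/p,
$$
*whose first map is zero on $\pi_0$.*

*Proof:* We use the resolution, localization and dévissage theorems of [Q2]. By resolution, $K(\mathcal L^G)$ is the $K$-theory of all finitely generated $\mathbf Z[G]$-modules. The fibre of its map to $K(R[G])$ is the $K$-theory of the finite modules of $p$-power order. The only simple one is the trivial module $\mathbf F_p$. So inflation from the trivial group identifies this fibre with the constant functor $K(\mathbf F_p)$.

Now $K(\mathbf F_p)/p\simeq\mathbf F_p$ by [Q1]. Finally, $\pi_0M(\mathcal L)=\mathbf Z$ by the rank, and a finite module has rank zero. ///

## 3. The $K$-theory of the group rings

Write $LK$ for the $K(1)$-localization of $K$-theory at $p$. The spectra $KU$ and $KO$ will always be $p$-completed. Let $RU(G)$ and $RO(G)$ be the complex and real representation rings. By Atiyah and Segal [AS], $KU^{BG}$ and $KO^{BG}$ are the $p$-completed equivariant $K$-theory spectra of a point. In particular $KU^{BG}$ is a finite free $KU$-module with $\pi_0=RU(G)\otimes\mathbf Z_p$.

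We use three known theorems.

**(A)** If $p$ is invertible in a commutative ring $S$, the natural map $LK(S[G])\to LK(S)^{BG}$ is an equivalence. This is the case $n=0$ of [CMNN, Theorem C].

**(B)** Let $X$ be a regular noetherian $R$-scheme of finite dimension. Suppose that its residue fields have $p$-cohomological dimension at most $d$, where $d\ge2$. Then the fibre of $K(X)/p\to LK(X)/p$ has no homotopy above degree $d-3$. This is the Quillen–Lichtenbaum theorem, a consequence of the work of Voevodsky–Rost and Thomason [Th]; see [RØ] and [CM, §6]. (The case of fields implies the general case, by the filtration by codimension of support.)

**(C)** For $p=2$ there is a fibre sequence
$$
LK(R)\to KO\xrightarrow{\;c(\psi^3-1)\;}KU,
$$
where $c$ is complexification and the first map is induced by $R\subset\mathbf R$. This is the $K(1)$-localization of Bökstedt's square [Bök], which is cartesian by [RW]; see also [Ro].

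We also need the structure of $R[G]$. It is a separable $R$-algebra. So it is a product of Azumaya algebras, of $p$-power degree, over rings $O=\mathcal O_F[1/p]$ for number fields $F\subset\mathbf Q(\mu_{p^\infty})$. Such an $F$ has only one prime above $p$. By class field theory, $Br(O)$ therefore embeds in the sum of the Brauer groups of the real places.

For odd $p$ it follows that every factor is Morita equivalent to its centre. For $p=2$, the invariants of a factor at the real places all agree, since Frobenius–Schur indicators are Galois invariant. So each factor is Morita equivalent either to $O$ or, with $F$ totally real, to the Hamilton quaternions $\mathbf H_O$.

**Proposition 3.1.** *There are equivalences, natural in $G$,*
$$
K(R[G])/p\simeq\tau_{\ge0}(LK(R)/p)^{BG}\quad(p\text{ odd}),\qquad K(R[G])^\wedge_2\simeq\tau_{\ge0}LK(R)^{BG}\quad(p=2).
$$

*Proof:* By (A), we need only compare $K(R[G])$ with $LK(R[G])$.

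Suppose $p$ is odd. By (B) with $d=2$, the map $K(O)/p\to LK(O)/p$ is bijective on positive homotopy groups and injective on $\pi_0$. The descent spectral sequence [Th] bounds the order of $\pi_0(LK(O)/p)$ by $p\cdot|H^2_{et}(O,\mu_p)|$. Since $Br(O)$ has no $p$-torsion, this number is $p\cdot|Pic(O)/p|=|K_0(O)/p|$. So the map is bijective on $\pi_0$ as well.

Suppose $p=2$. Let $\Phi(D)$ be the fibre of $K(D)^\wedge_2\to LK(D)$, for $D=O$ or $\mathbf H_O$. The conic $x^2+y^2+z^2=0$ over $O$ has $K$-theory $K(O)\oplus K(\mathbf H_O)$ by [Q2, §8]. Its residue fields are not formally real, so (B) applies to it with $d=3$. Thus $\Phi(D)/2$ has no homotopy in positive degrees. As $\Phi(D)$ is $2$-complete, we get $\pi_i\Phi(D)=0$ for $i>0$, and $\pi_0\Phi(D)$ has no $2$-torsion.

The algebra $D\otimes\mathbf Z[i]$ is split over its centre. So $\pi_0\Phi(D\otimes\mathbf Z[i])=0$, by (B) with $d=2$. Extension followed by restriction of scalars is multiplication by $2$. Hence $\pi_0\Phi(D)$ is killed by $2$, and is therefore zero.

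It remains to check surjectivity on $\pi_0$. By (C),
$$
\pi_0LK(R)^{BG}=RO(G)^{\psi^3}\otimes\mathbf Z_2 .
$$
The elements $-1$ and $3$ generate $\mathbf Z_2^\times$ topologically. So $RO(G)^{\psi^3}$ is spanned by the sums over Galois orbits of irreducible real representations. By our description of the factors, each such sum is $V\otimes\mathbf R$ for a simple $\mathbf Q[G]$-module $V$. It therefore comes from $K_0(R[G])$. ///

## 4. Colimits of representation rings

Put $ku(G):=\tau_{\ge0}KU^{BG}$ and $ko(G):=\tau_{\ge0}KO^{BG}$. Fix a prime $\ell\ne p$ and let $\psi:=\psi^\ell$. This operation permutes the irreducible representations of $G$. The dimension gives a natural $\psi$-equivariant splitting $RU=\mathbf Z\oplus\overline{RU}$. Here $\overline{RU}(G)\cong RU(G)/\mathbf Z$ is again a permutation module for $\psi$.

**Lemma 4.1.** *(i) We have $\int^\wedge ku\simeq\mathbf Z_p$, by the dimension.*

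*(ii) The homotopy of $\int^\wedge RU$ is $\mathbf Z_p$ in degrees $0$ and $3$, and zero otherwise.*

*(iii) Let $A$ be an $\mathbf F_p$-vector space with an automorphism $\psi$, all of whose orbits are finite. Then $\int(\overline{RU}\otimes A)_\psi\simeq0$.*

*Proof:* By [Q1] and [Su], $K(\overline{\mathbf F}_\ell)^\wedge_p\simeq\tau_{\geq 0}KU$. The ring $\overline{\mathbf F}_\ell[G]$ is a product of matrix algebras, so (A) gives a natural equivalence $K(\overline{\mathbf F}_\ell[G])^\wedge_p\simeq ku(G)$. The groups $GL_n(\overline{\mathbf F}_\ell)$ are locally finite, and (i) follows from Corollary 1.3. Part (ii) follows from the Bott cofibre sequence $\Sigma^2ku\to ku\to RU\otimes\mathbf Z_p$.

For (iii), let $q=\ell^m$ and let $\varphi$ be the $q$-th power Frobenius. Quillen's theorem [Q1], applied to the simple factors of $\mathbf F_q[G]$, gives a natural cofibre sequence
$$
K(\mathbf F_q[G])/p\to(K(\overline{\mathbf F}_\ell[G])/p)^{h\varphi}\to\Sigma^{-1}(RU(G)/p)_{\psi^m}.
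$$
By Corollary 1.3, $\int$ turns the first map into $\mathbf F_p\to\mathbf F_p^{h\varphi}$, whose cofibre is $\Sigma^{-1}\mathbf F_p$. This accounts for the constant summand of the third term. So $\int(\overline{RU}/p)_{\psi^m}\simeq0$, which is (iii) for $A=\mathbf F_p[\mathbf Z/m]$.

For general $A$, let $P$ be the vector space having the set $A$ as a basis, and let $A'$ be the kernel of $P\to A$. The module $P$ is a sum of modules $\mathbf F_p[\mathbf Z/m]$. The map $P\to A$ is surjective on $\psi^m$-invariants for all $m$. Since $\overline{RU}(G)$ is a permutation module, $(\overline{RU}\otimes P)^\psi\to(\overline{RU}\otimes A)^\psi$ is surjective. Therefore
$$
0\to(\overline{RU}\otimes A')_\psi\to(\overline{RU}\otimes P)_\psi\to(\overline{RU}\otimes A)_\psi\to0
$$
is exact, and $\int(\overline{RU}\otimes A)_\psi\simeq\Sigma\int(\overline{RU}\otimes A')_\psi$. The orbits in $A'$ are again finite. By iteration, our spectrum is $n$-connected for every $n$. ///

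At the prime $2$ we need a real analogue. Take $\psi=\psi^3$, and put $I:=(\psi-1)RO$.

**Lemma 4.2.** *For $p=2$ we have $\int^\wedge ko\simeq\mathbf Z_2$ and $\int^\wedge I\simeq0$.*

*Proof:* Let $Q_k(G)$ be the $2$-completion of $K^\oplus$ of the groupoid of nondegenerate quadratic spaces over $k$ with $G$-action.

First let $k$ be $\overline{\mathbf F}_3$, its ring of Witt vectors $W$, or $\mathbf C$, and choose an embedding $W\subset\mathbf C$. In all three cases, isotypic decomposition expresses the groupoid as a product. There is a factor of quadratic spaces for each irreducible character of real type, a factor of symplectic spaces for each one of quaternionic type, and a factor of free modules for each complex conjugate pair.

On each factor, the maps induced by $\overline{\mathbf F}_3\leftarrow W\to\mathbf C$ are $2$-adic equivalences. So is the passage from the discrete to the usual topology on $\mathbf C$. These are the rigidity theorems of Suslin [Su] and Karoubi [Ka]. With the usual topology we obtain connective equivariant real $K$-theory. Hence $Q_{\overline{\mathbf F}_3}(G)\simeq ko(G)$ naturally, and the first assertion follows from Corollary 1.3.

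Over $\mathbf F_3$, the factors are groupoids of vector spaces, or of quadratic, symplectic or hermitian spaces, over finite fields. By Quillen [Q1] and Friedlander [Fr, §1], the $K$-theory of each is $2$-adically the connective cover of the homotopy fixed points of the Frobenius $\varphi$, acting on the $K$-theory over the algebraic closure. (On $\pi_0$ this is the classification by rank and discriminant.) Since $\varphi$ acts on $RO(G)$ as $\psi$, we get a natural cofibre sequence
$$
Q_{\mathbf F_3}\to Q_{\overline{\mathbf F}_3}^{h\varphi}\to\Sigma^{-1}RO_\psi\otimes\mathbf Z_2 .
$$
By Corollary 1.3, $\int^\wedge$ turns the first map into $\mathbf Z_2\oplus\mathbf Z/2\to\mathbf Z_2^{h\varphi}$, which is the rank on $\pi_0$. So $\int^\wedge RO_\psi$ has $\pi_0=\mathbf Z_2$, $\pi_2=\mathbf Z/2$, and no other homotopy.

Next consider Wood's cofibre sequence $KU\to KO\to\Sigma^{-1}KO$, whose first map is realification. As $\pi_{-1}KU^{BG}=0$, it yields a cofibre sequence
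$$
ku\to ko\to\Sigma^{-1}\tau_{\ge1}ko .
$$
Under $\int^\wedge$ the first map becomes multiplication by $2$ on $\mathbf Z_2$. So $\int^\wedge\tau_{\ge1}ko\simeq\Sigma\mathbf Z/2$. It follows that $\int^\wedge RO$ also has $\pi_0=\mathbf Z_2$, $\pi_2=\mathbf Z/2$, and no other homotopy.

We must show that $\int^\wedge RO\to\int^\wedge RO_\psi$ is an equivalence. On $\pi_0$ this is clear. For $\pi_2$ we use the determinant
$$
RO(G)\to RO(G)_\psi\to\operatorname{Hom}(G,\pm1).
$$
The groupoid $(B\{\pm1\})^G$, viewed as a connective spectrum, has $\pi_0=\operatorname{Hom}(G,\pm1)$ and constant $\pi_1=\mathbf Z/2$. It is a representable functor, so its colimit is contractible. Hence $\int\operatorname{Hom}(G,\pm1)\simeq\Sigma^2\mathbf Z/2$.

The determinant has the natural section $\chi\mapsto\chi-1$ as a map of pointed sets. Since $\int$ is computed on underlying spaces, $\pi_2\int RO\to\mathbf Z/2$ is surjective, and it remains so after completion. Our map is therefore nonzero on $\pi_2$, hence an equivalence. Its fibre is $\int^\wedge I$. ///

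## 5. Rationality of the stable space of lattices

**Theorem 5.1.** *There is a weak homotopy equivalence $T_\infty\simeq\prod_{k\ge1}K(\mathbf Q,4k+1)$.*

**Corollary 5.2.** *Let $i>0$, $m\geq 1$ and $x\in H_i(T_n;\mathbf Z)$. For large $N$, the image of $x$ in $H_i(T_N;\mathbf Z)$ is divisible by $m$, and it is zero if $x$ has finite order. The maps $H_5(T_n;\mathbf Z)\to H_5(T_{n+1};\mathbf Z)$ fail to be surjective for infinitely many $n$.*

*Proof:* The reduced integral homology of $T_\infty$ is a rational vector space, which gives the first sentence. Each $H_5(T_n;\mathbf Z)$ is finitely generated, since $T_n$ retracts by deformation onto a finite complex [Ash]. But their colimit is $\mathbf Q$. ///

This is in contrast with the groups $GL_n(\mathbf Z)$, whose integral homology does stabilize [vdK].

The theorem will be deduced from the following calculation.

**Proposition 5.3.** *For every prime $p$, the spectrum $\int K(R[G])/p$ has no homotopy above degree $1$, and its $\pi_1$ has order at most $p$.*

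### *Proof of Theorem 5.1 using Proposition 5.3*

In the sequence of Corollary 2.4, the boundary map $\pi_1(\int K(R[G])/p)\to\mathbf F_p$ is surjective. By the proposition it is bijective. Hence $M(\mathcal L)/p$ has no homotopy in positive degrees, and $T_\infty$ is $\mathbf F_p$-acyclic by Corollary 1.3.

This holds for every $p$. By Lemma 1.1, $T_\infty$ is a product of Eilenberg–MacLane spaces of rational vector spaces. Its rational cohomology is an exterior algebra with one generator in each of the degrees $5,9,13,\ldots$, by Borel [Bor]. This determines the homotopy groups. ///

### *Proof of Proposition 5.3 for odd $p$*

Choose the prime $\ell$ to be a topological generator of $\mathbf Z_p^\times$. Put
$$
E:=LK(R)/p,\qquad E':=KU\otimes E,\qquad A:=\pi_0E',
$$
and let $\psi=\psi^\ell$ act on $E'$ through $KU$. Then $E\simeq(E')^{h\psi}$ by Bousfield's description of $K$-localization [Bou]. The orbits of $\psi$ in $A$ are finite, because $E'$ is a filtered colimit of spectra $KU/p\otimes Z$ with $Z$ finite.

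The homotopy groups of $E'$ are killed by $p$. So, as a $KU$-module, $E'$ is a sum of copies of $KU/p$ and $\Sigma KU/p$. The $p$-completion of $KU\otimes BG_+$ is a finite free module, whence
$$
(E')^{BG}\simeq KU^{BG}\otimes_{KU}E' .
$$
This has two consequences. First, $\pi_0(E')^{BG}=RU(G)\otimes A$, with $\psi$ acting diagonally. Second, the functor $\tau_{\ge0}(E')^{BG}$ is a sum of copies of $ku/p$ and $\Sigma ku/p$. By Lemma 4.1(i), the map coming from the trivial group therefore induces an equivalence
$$
\tau_{[0,1]}E'\simeq\int\tau_{\ge0}(E')^{BG}.
$$
That map is $\psi$-equivariant, so this equivalence is too.

By Proposition 3.1 there is a natural cofibre sequence
$$
K(R[G])/p\to\big(\tau_{\ge0}(E')^{BG}\big)^{h\psi}\to\Sigma^{-1}(RU(G)\otimes A)_\psi .
$$
Apply $\int$ and use Lemma 4.1(iii). The result is a cofibre sequence
$$
\int K(R[G])/p\to(\tau_{[0,1]}E')^{h\psi}\to\Sigma^{-1}A_\psi .
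$$
Thus the first term has no homotopy above degree $1$, and its $\pi_1$ is $(\pi_1E')^\psi$. This group is a quotient of $\pi_1E=K_1(R;\mathbf Z/p)=R^\times/(R^\times)^p$, which has order $p$. ///

### *Proof of Proposition 5.3 for $p=2$*

Let $P(G)$ be the fibre of $c(\psi^3-1):ko(G)\to ku(G)$. By (C) and Proposition 3.1 there is a natural cofibre sequence
$$
K(R[G])^\wedge_2\to P(G)\to\Sigma^{-1}(RU(G)/cI(G))\otimes\mathbf Z_2 .
$$
By Lemmas 4.1 and 4.2, $\int^\wedge P$ is the fibre of the zero map $\mathbf Z_2\to\mathbf Z_2$. Its homotopy is $\mathbf Z_2$ in degrees $0$ and $-1$.

The map $c$ is injective and $\int^\wedge I\simeq0$. So $\int^\wedge$ of the third term is $\Sigma^{-1}\int^\wedge RU$, whose homotopy is $\mathbf Z_2$ in degrees $-1$ and $2$.

The spectrum $\int^\wedge K(R[G])$ is connective. The long exact sequence now shows that its homotopy is $\mathbf Z_2$ in degrees $0$ and $1$, and zero elsewhere. Reducing modulo $2$ proves the proposition. ///

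## 6. The case of abelian varieties

**Theorem 6.1.** *The space $A_\infty$ is weakly equivalent to a product of Eilenberg–MacLane spaces. For $i\geq 1$, the group $\pi_i(A_\infty)\otimes\mathbf Z[1/2]$ is $\mathbf Q$ if $i\equiv2\pmod 4$, and is zero otherwise.*

*Proof:* The splitting is Lemma 1.1. The rational cohomology is polynomial on generators of degrees $2,6,10,\ldots$, by [Bor]. By Lemma 1.1 and Corollary 1.3, it suffices to show that $M(\mathcal S)/p$ has no homotopy in positive degrees when $p$ is odd.

The groupoid $\mathcal S^G$ consists of the unimodular skew-symmetric forms in the additive category with duality $\mathcal L^G$. The weight theorem of Hebestreit and Steimle [HS] identifies its group completion with a Grothendieck–Witt space. The fundamental fibre sequence of [C+] then gives a natural cofibre sequence
$$
K^\oplus(\mathcal L^G)_{hC_2}\to K^\oplus(\mathcal S^G)\to\tau_{\ge0}\mathbb L(G),
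$$
which splits after inverting $2$. Here $\mathbb L(G)$ is the skew-symmetric $L$-theory of this additive category. By §5, $\int$ of the first term is $\mathbf F_p$ modulo $p$. We must show that $\int(\tau_{\ge0}\mathbb L)/p\simeq0$.

The category $\mathcal L^G$ is a filtered union of categories of projective modules over orders with involution, namely the rings $\operatorname{End}_G(N\oplus N^*)$. After inverting $2$, the $L$-theory of an order agrees with that of its rational algebra [Ran, §3.6], and the $L$-theory of $\mathbf Q[G]$ agrees with that of $\mathbf R[G]$ [Wall, Chapter 13A]. So $\mathbb L(G)[1/2]$ is naturally $4$-periodic, its odd homotopy groups vanish, and the $G$-signature gives
$$
\pi_0\mathbb L(G)[1/2]=RU(G)^-,\qquad\pi_2\mathbb L(G)[1/2]=RU(G)^+ .
$$
Here $RU^\pm$ are the eigenspaces of complex conjugation on $RU[1/2]$.

Put $U:=(\tau_{[0,2]}\mathbb L)/p$. The functor $(\tau_{\ge0}\mathbb L)/p$ has a filtration of increasing connectivity with quotients $\Sigma^{4k}U$. So it is enough to prove $\int U\simeq0$. We have a cofibre sequence
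$$
\Sigma^2\int RU^+/p\to\int U\to\int RU^-/p .
$$
By Lemma 4.1(ii), the homotopy groups of the two outer terms have total dimension $2$ over $\mathbf F_p$. One class, which we call $u$, lies in degree $2$ on the left and comes from the trivial group. If $u$ maps to zero in $\int U$, then the other class must hit it, and $\int U\simeq0$.

The stable group $Sp(\mathbf Z)$ is perfect and has $H_2=\mathbf Z$. So $\pi_2(K^\oplus(\mathcal S)/p)=\mathbf F_p$, and this group surjects onto the line spanned by $u$. It suffices to find a nonzero element of it which dies in $M(\mathcal S)/p$.

The automorphism $x\mapsto e^{2\pi i/p}x$ of the curve $y^2=x^p+1$ gives a homomorphism $C_p\to Sp_{p-1}(\mathbf Z)$. The composite
$$
S^1\cup_pe^2\subset BC_p\to BSp(\mathbf Z)^+
$$
is an element of $\pi_2(K^\oplus(\mathcal S)/p)$. The differentials $x^{j-1}dx/y$, for $1\le j\le(p-1)/2$, show that the first Chern class of the Hodge bundle pulls back to $\pm\sum j=\pm(p^2-1)/8$ in $\mathbf Z/p$. So the element is nonzero. Its image in $M(\mathcal S)$ factors through $\int(BC_p)^G$, which is contractible because the functor is representable. ///

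## 7. Conclusion

For lattices the answer is complete. For abelian varieties we have not determined the $2$-primary part, and it is natural to expect the following.

**Conjecture 1.** *The space $A_\infty$ is $\mathbf F_2$-acyclic, so that $A_\infty\simeq\prod_{k\ge0}K(\mathbf Q,4k+2)$.*

The argument of §6 inverts $2$ in order to replace the $L$-theory of orders by signatures. A proof of the conjecture along our lines would seem to need a hermitian version of Proposition 2.1, which I have not proved.

**Caveat:** our theorems concern the limits. Since integral stability fails, they do not compute the homology of any individual $T_n$ or $A_g$. In particular, the proof gives no estimate for the rank $N$ in Corollary 5.2.
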